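# Connected sums of constant scalar curvature metrics by the method of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mazzeo, Pollack and Uhlenbeck that the connected sum of two complete nondegenerate manifolds of constant positive scalar curvature carries a metric of the same kind. The conformal factor on each summand is added to the Kelvin transform of the one on the other. This turns the equation on the connected sum into a small $C^1$ perturbation of the equation on the disjoint union, in function spaces which do not depend on the neck. Existence and nondegeneracy then both follow from one elementary estimate.

## I. Introduction

Most of the labour in a gluing construction is usually linear. The glued manifold degenerates as its neck shrinks, and the linearized equation has to be solved on it with bounds that survive the degeneration. We show that this step can be omitted for connected sums of metrics with constant positive scalar curvature (CPSC). The result in question is the main theorem of Mazzeo, Pollack and Uhlenbeck [MPU].

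**Theorem.** *Let $(M_1,g_1)$ and $(M_2,g_2)$ be complete nondegenerate Riemannian manifolds of dimension $n\ge3$ and scalar curvature $n(n-1)$, with or without boundary. Let $o_i\in M_i$ be arbitrary interior points. For all small $\epsilon$, the manifold $M_1\#_\epsilon M_2$ formed by deleting the $\epsilon$-balls about the $o_i$ and joining the two boundary spheres admits a complete nondegenerate metric of scalar curvature $n(n-1)$.*

Nondegeneracy means condition (2.12) of [MPU] together with either (2.15) or (2.16–17). We restate these in §II. We also spell out there the properties of Sobolev spaces on the ends which [MPU] takes for granted. They enter only in checking that the new metric is nondegenerate.

The closed case is due to Joyce [J], whose proof uses a uniform Sobolev inequality and a spectral estimate on the connected sum. In [MPU] a uniformly bounded inverse is obtained from a series of contradiction and compactness arguments on a lengthening cylinder, with a removable singularity lemma and a separate treatment of the deficiency space. Later extensions [Ma], [CM], [CEM] also rest on uniform linear estimates across the neck. The other standard method solves boundary value problems on the pieces and matches their Cauchy data; see [MPP], and [LZ] for a recent use in the singular Yamabe problem.

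The proof below needs none of these ingredients. We keep the two $\epsilon$-balls, and let $K$ be the Kelvin transform of the inversion which exchanges the inside of each with the outside of the other. In the flat model, where the equation is $\Delta U+cU^p=0$, we solve
$$
\Delta u=0\ \text{ inside the balls},\qquad \Delta u+c(u+Ku)^p=0\ \text{ outside them}.
$$
The first equation makes $Ku$ harmonic outside the balls, so $U=u+Ku$ is a solution there. Since $KU=U$, the two sides fit together automatically. Moreover $Ku$ is small in $L^q$ outside the balls, by a change of variables, so the system is a regular perturbation of the equation on $M_1\sqcup M_2$. The contraction principle gives a solution, and it is nondegenerate because surjectivity is an open condition.

Several ideas here are borrowed. Building an inversion-symmetric conformal factor from Kelvin images goes back to Misner [Mi] in the linear, scalar flat case; see also [BY]. Writing a glued solution as a sum of contributions from the two sides is familiar in gauge theory [DK], [KM]. Adding an auxiliary linear equation so as to work on a fixed space is the "filling" of Hofer, Wysocki and Zehnder [HWZ], and Feehan and Leness [FL] also reduce a gluing problem to differential calculus on fixed spaces. Joyce [J] uses the fact that a bounded error on a small set is small in Lebesgue norms. What appears to be new is that images provide a filling of the scalar curvature equation which converges in the ordinary $C^1$ sense, namely Proposition (3.8).

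Section II contains the definitions and §III the proof. In §IV we recover the dipole metrics of [MPU]. No lemma of that paper is used in §III.

## II. Nondegeneracy: examples and conventions

From now on CPSC means scalar curvature $n(n-1)$. Put $p=\frac{n+2}{n-2}$, $c=\frac{n(n-2)}4$, and for $u>0$ let
$$
N_g(u)=P_gu+cu^p,\qquad P_g=\Delta_g-\tfrac{n-2}{4(n-1)}R(g). \tag{2.1}
$$
Conformal covariance reads
$$
N_g(Uu)=U^p\,N_{U^{4/(n-2)}g}(u). \tag{2.2}
$$
In particular $U^{4/(n-2)}g$ has CPSC exactly when $N_g(U)=0$. If $g$ has CPSC, the linearization of $N_g$ at $1$ is $L=\Delta_g+n$.

### Examples

The definition is designed for three kinds of summand, all discussed in [MPU, §2]. On a compact manifold one asks that $L$ be invertible, with Dirichlet conditions on any boundary. For singular Yamabe metrics on the complement of a submanifold of positive dimension, one asks that $L$ be surjective on a weighted space of decaying functions.

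The third kind consists of the periodic Delaunay metrics on $\mathbb R\times S^{n-1}$. Here $L$ is surjective on a space of growing functions, on which $N_g$ does not act. One works with decaying functions instead, and regains surjectivity by letting one end vary in the two-parameter family of nearby Delaunay metrics. Stretching the axis of that end to keep the period fixed makes the dependence on the parameters uniformly smooth. This is why diffeomorphisms are allowed below.

### Nondegeneracy

A weight is a smooth positive function $\sigma$. Let $H^s_\sigma=\sigma H^s$, with norm $\|\cdot\|_{s,\sigma}$. As usual, compactly supported smooth functions are dense, fractional orders are defined by interpolation, and $H^{-s}_{1/\sigma}$ is the dual of $H^s_\sigma$. Test functions are smooth and compactly supported. Test functions and unknowns vanish on $\partial M$. Fix an integer $k>n/2$.

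**(2.3) Definition.** A complete CPSC metric $g$ on $M$ is *nondegenerate* if the following hold for some weight $\rho$, and some weight $\beta$ which equals $\rho$ or $1/\rho$ on each component of the complement of a compact set.

**(H1)** For every real $s$ there is $C_s$ such that $\|\phi\|_{s+2,1/\rho}\le C_s\|L\phi\|_{s,1/\rho}$ for all test functions $\phi$.

**(H2)** There is a family of complete metrics $g_w=\Psi_w^*(\lambda_w^{4/(n-2)}g)$, with $w$ near $0$ in a finite dimensional space $W$, such that
$$
N(v,w)=N_{g_w}(1+v)
$$
defines a $C^1$ map from a neighbourhood of $0$ in $H^{k+2}_\beta\oplus W$ to $H^k_\beta$, and $DN(0)$ is surjective. The functions $\lambda_w$ and diffeomorphisms $\Psi_w$ depend smoothly on $w$, with $\lambda_0=1$ and $\Psi_0=\mathrm{id}$.

In the notation of [MPU], $\rho=\alpha^\delta$ and (H1) is (2.12). Condition (H2) is (2.15) when $\beta=\rho$ and $W=0$, and is (2.16–17) when $\beta=1/\rho$. The differentiability of $N$ is also what the contraction argument there requires. Letting $\beta$ vary from end to end allows one summand of each type.

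We record three consequences. Since $N_g(1)=0$, we have $DN(0)(v,w)=L(v+\dot\lambda(w))$, where $\dot\lambda$ is the differential of $\lambda_w$ at $w=0$. Since $1\pm v>0$ for all $v$ in some ball,
$$
\sup|v|\le C\|v\|_{k+2,\beta}. \tag{2.4}
$$
Finally, by duality, for each integer $j\ge0$,
$$
\text{(H1) holds for } s=-j-2\quad\Longleftrightarrow\quad L:H^{j+2}_\rho\to H^j_\rho\ \text{ is surjective}. \tag{2.5}
$$

**(2.6) Remark.** In [MPU] the deficiency space $W$ lies in $H^{k+2}_\rho$, and its elements solve $L\phi=0$ outside a compact set. We do not need this as a hypothesis. It can always be arranged, so nothing is lost in the conclusion.

Indeed, by (H2) the subspace $L(H^{k+2}_\beta)$ has finite codimension. It is therefore closed, and has a complement spanned by compactly supported smooth functions $f_j$. By (2.5), $f_j=L\phi_j$ with $\phi_j\in H^{k+2}_\rho$. Let $W'$ be the span of the $\phi_j$. For small $\phi\in W'$, let $(v_\phi,w_\phi)$ be the value at $L\phi$ of a $C^1$ local right inverse of $N$ taking $0$ to $0$. The metrics $(1+v_\phi)^{4/(n-2)}g_{w_\phi}$ have CPSC outside a compact set. The map $(v,\phi)\mapsto N(v_\phi+v,w_\phi)$ has the surjective differential $L(v+\phi)$ at $0$, so its image contains a neighbourhood of $0$. These are the conditions (2.16–17) for $W'$.

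### Conventions at infinity

The theorem asserts (H1), in every order $s$, for a metric which differs from the given ones along the ends. This presupposes the usual Sobolev calculus on the ends, which is used tacitly in [MPU]. We adopt the same convention and list what we use.

Call two metrics *comparable* if each is bounded, with all its covariant derivatives, with respect to the other. Comparable metrics define the same spaces $H^s_\sigma$. Below, $(v,w)$ lies near $0$ in $H^{k+2}_\beta\oplus W$.

**(S1)** *Multiplication.* The operator $D_vN(v,w)=P_{g_w}+cp(1+v)^{p-1}$ is continuous in $(v,w)$ also as a bounded operator $H^{k+2}_\rho\to H^k_\rho$.

**(S2)** *Regularity.* The $g_w$ are comparable to $g$. If $N(v,w)=0$ outside a compact set, then each derivative of $v$ is bounded outside a larger compact set.

**(S3)** *Elliptic estimates.* Let $L'=\Delta_{g'}+n$, with $g'$ comparable to $g$. If $\phi\in H^{k+2}_\rho$ and $L'\phi\in H^j_\rho$ with $j\ge k$, then $\phi\in H^{j+2}_\rho$. For all real $s,t$, test functions satisfy
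$$
\|\phi\|_{s+2,1/\rho}\le C\big(\|L'\phi\|_{s,1/\rho}+\|\phi\|_{t,1/\rho}\big).
$$

None of these concerns invertibility or the neck. They are standard when $g$ has bounded geometry, $d\log\rho$ is bounded with all its derivatives, and $w\mapsto g_w$ is continuous in each uniform $C^j$ norm. This covers all the examples above. The construction of the complete CPSC metric uses only (H2).

## III. The gluing construction

Let $(M,g)$ be the disjoint union of the two summands. It is nondegenerate, with the given weights on each part and $W=W_1\oplus W_2$. Write $M_\epsilon=M_1\#_\epsilon M_2$. We prove the theorem in the following more precise form.

**(3.1) Theorem.** *For all small $\epsilon$ there is a complete CPSC metric $\bar g$ on $M_\epsilon$ which is nondegenerate, with the same weights on the ends as $g$. Outside a fixed compact set, $\bar g=(1+v)^{4/(n-2)}g_w$ with $\|v\|_{k+2,\beta}+|w|=O(\sqrt\epsilon)$. As $\epsilon\to0$, $\bar g$ converges smoothly to $g$ on compact subsets of $M\setminus\{o_1,o_2\}$.*

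Choose coordinates $x$ centred at each $o_i$, for instance normal coordinates, in which $g=e+O(r^2)$, where $e=|dx|^2$ and $r=|x|$. Let $B_t$ be the union of the two balls $\{r<t\}$. Fix $a$ so small that the Dirichlet problem for $L$ on $B_{4a}$ is uniquely solvable.

We may take the weights to be $1$ on $B_{4a}$. We may also take $\lambda_w=1$ and $\Psi_w=\mathrm{id}$ there, by cutting off $\lambda_w-1$ and $\Psi_w-\mathrm{id}$ for small $w$. This changes $DN(0)(0,w)$ only by $L$ of a test function, so it preserves (H2).

### Function spaces

Near the $o_i$ we shall work in $W^{2,q}$, with $q=2n$. We pass from this space to $H^{k+2}$ one derivative at a time. Let $\zeta_0=1$. Choose cutoff functions $\zeta_1,\dots,\zeta_k$ which vanish near $\overline B_a$ and equal $1$ outside $B_{2a}$, with $\zeta_{j-1}=1$ near the support of $\zeta_j$. The norm
$$
\|f\|_{W^{l,q}(B_{3a})}+\sum_{j=1}^k\|\zeta_jf\|_{j+l,\sigma} \tag{3.2}
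$$
defines a Banach space $X_\sigma$ when $l=2$, and $Y_\sigma$ when $l=0$. These spaces do not involve $\epsilon$. Since $k>n/2$, they contain $H^{k+2}_\sigma$ and $H^k_\sigma$ respectively. On functions supported in $\overline B_a$, the norm of $Y_\sigma$ is the $L^q$ norm. By (2.4) and Sobolev embedding, $\sup|v|\le C\|v\|_{X_\beta}$.

The hypotheses are insensitive to this local change of norm.

**(3.3) Lemma.** *Near $0$, the map $N:X_\beta\oplus W\to Y_\beta$ is $C^1$, and by (S1) the operator $D_vN(v,w):X_\rho\to Y_\rho$ is continuous in $(v,w)$. Both $DN(0):X_\beta\oplus W\to Y_\beta$ and $L:X_\rho\to Y_\rho$ have bounded right inverses.*

*Proof.* On $B_{4a}$ we have $N(v,w)=\Delta v+h(v)$, where $h(v)=c(1+v)^p-c(1+v)$. Hence
$$
N(v,w)=N(\zeta_kv,w)+\big\{\Delta((1-\zeta_k)v)+h(v)-h(\zeta_kv)\big\}.
$$
The first term is governed by (H2) and (S1). The term in braces is supported in $\overline B_{2a}$, where the weights play no role. It is smooth in $v$ for the norms (3.2), because
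$$
\zeta_j\Delta v=\Delta(\zeta_jv)-[\Delta,\zeta_j](\zeta_{j-1}v),\qquad \zeta_jh(v)=\zeta_jh(\zeta_{j-1}v), \tag{3.4}
$$
and the power series of $h$ converges near $0$ in the Banach algebras $(H^j\cap L^\infty)(B_{3a})$.

Given $f\in Y_\sigma$, solve the Dirichlet problem $Lz=f$ in $W^{2,q}(B_{4a})$ [GT, Ch. 9]. Let $\theta\in C_0^\infty(B_{4a})$ equal $1$ on $B_{3a}$. Interior estimates and (3.4) give, by induction on $j$, the bound $\|\theta z\|_{X_\sigma}\le C\|f\|_{Y_\sigma}$. The remainder $f-L(\theta z)$ vanishes on $B_{3a}$, so it lies in $H^k_\sigma$. Apply to it a bounded right inverse of the Hilbert space surjection given by (H2) or (2.5). ∎

### The image equation

Let $0<\epsilon<a/3$, and set $\Omega=M\setminus B_\epsilon$ and $A=\{\epsilon/2<r<2\epsilon\}$. Let $\iota$ send the point $x$ of either chart to the point $\epsilon^2x/|x|^2$ of the other. Then $M_\epsilon$ is $M\setminus\overline B_{\epsilon/2}$ with the two components of $A$ identified by $\iota$. As a set, it is $\Omega$ with the two spheres $r=\epsilon$ identified.

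The Kelvin transform $Ku=(\epsilon/r)^{n-2}\,u\circ\iota$ satisfies the classical identities
$$
K^2=I,\qquad \Delta_eKu=(\epsilon/r)^4K\Delta_eu,\qquad \iota^*\big(u^{4/(n-2)}e\big)=(Ku)^{4/(n-2)}e. \tag{3.5}
$$

Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
$$
g^\epsilon_w=g_w+\eta(r/\epsilon)(e-g),\qquad \chi=\eta(3r/a),\qquad Tu=u+\chi Ku,
$$
where $Tu$ is regarded as a function on $M\setminus\overline B_{\epsilon/2}$. On $A$ we have $g_w^\epsilon=e$ and $KTu=Tu$. So for every $u>0$ the metric $(Tu)^{4/(n-2)}g^\epsilon_w$ descends to $M_\epsilon$, and for every $\phi$ so does the function $T\phi/Tu$.

For $u=1+v$, define a function on all of $M$ by
$$
N_\epsilon(v,w)=
\begin{cases}
\Delta_eu&\text{in }B_\epsilon,\\
N_{g^\epsilon_w}(Tu)-\chi\,\Delta_eKu&\text{in }\Omega.
\end{cases} \tag{3.6}
$$
By (3.5), the term $\chi\Delta_eKu$ vanishes in $\Omega$ whenever $u$ is harmonic in $B_\epsilon$.

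**(3.7) Lemma.** *Suppose that $v\in X_\beta$, $|v|\le\frac12$ and $N_\epsilon(v,w)=0$. Let $U=T(1+v)$. Then $\bar g=U^{4/(n-2)}g^\epsilon_w$ is a smooth complete CPSC metric on $M_\epsilon$.*

*Proof.* The function $1+v$ is harmonic in $B_\epsilon$, so $N_{g_w^\epsilon}(U)=0$ almost everywhere in $\Omega$. On $A$ we have
$$
N_e(U)=N_e(KU)=(\epsilon/r)^4KN_e(U),
$$
so the equation also holds in the inner half of $A$. Now $U\in W^{2,q}(A)$, since both $1+v$ and its Kelvin transform lie in this space. Thus $U$ is a positive continuous strong solution across $r=\epsilon$, and it is smooth by elliptic regularity. Completeness follows from $U\ge\frac12$ and the completeness of $g_w$. ∎

### Smallness of the coupling

Write $P=P_g$ and $P^\epsilon=P_{g_0^\epsilon}$. The difference $E_\epsilon=N_\epsilon-N$ is
$$
E_\epsilon(v)=(P^\epsilon-P)u+1_\Omega\big(P^\epsilon(\chi Ku)-\chi\Delta_eKu\big)+c\big(1_\Omega(Tu)^p-u^p\big).
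$$
It is supported in $\overline B_a$ and depends only on $v|_{B_a}$. The next estimate is all that we need to know about the neck.

**(3.8) Proposition.** *On the set where $\|v\|_{W^{2,q}(B_a)}<1$ and $\sup|v|<\frac12$, the map $E_\epsilon:W^{2,q}(B_a)\to L^q(B_a)$ is $C^1$, and*
$$
\|E_\epsilon(v)\|+\|DE_\epsilon(v)\|\le C\sqrt\epsilon,
$$
*with $C$ independent of $v$ and $\epsilon$.*

*Proof.* For $\phi\in W^{2,q}(B_a)$ put
$$
\langle\phi\rangle=|\phi|+r|\partial\phi|+r^2|\partial^2\phi|,\qquad
\phi^\sharp=1_{B_{3\epsilon}}\langle\phi\rangle+1_\Omega K\langle\phi\rangle .
$$
The Jacobian of $\iota$ has absolute value $(\epsilon/r)^{2n}$. On $\Omega$ this is at least $(\epsilon/r)^{(n-2)q}$, because $q=2n$ and $n\ge3$. Changing variables gives
$$
\|Kf\|_{L^q(B_a\setminus B_\epsilon)}\le\|f\|_{L^q(B_\epsilon)}.
$$
Since $W^{2,q}(B_a)\subset C^1(\overline B_a)$ and $\epsilon^{n/q}=\sqrt\epsilon$, it follows that
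$$
\|\phi^\sharp\|_{L^q(B_a)}\le2\|\langle\phi\rangle\|_{L^q(B_{3\epsilon})}\le C\sqrt\epsilon\,\|\phi\|_{W^{2,q}(B_a)}. \tag{3.9}
$$
It therefore suffices to prove the pointwise bounds
$$
|E_\epsilon(v)|\le Cu^\sharp,\qquad |DE_\epsilon(v)\phi|\le C\big(\phi^\sharp+u^\sharp\sup|\phi|\big). \tag{3.10}
$$

The first two terms of $E_\epsilon$ are linear in $u$. The derivatives of order $j\le2$ of $g-e$ and of $g_0^\epsilon-e$ are $O(r^{2-j})$, uniformly in $\epsilon$. Also, $d\chi$ is supported where $r\ge2a/3$. Hence, for any $f$,
$$
|(P^\epsilon-P)f|\le C\,1_{B_{3\epsilon}}\langle f\rangle,\qquad |P^\epsilon(\chi f)-\chi\Delta_ef|\le C\langle f\rangle .
$$
Since $|\partial^j\iota|\le Cr^{-j}|\iota|$, the chain rule gives $\langle K\phi\rangle\le CK\langle\phi\rangle$. So the two linear terms, applied to any $\phi$, are bounded by $C\phi^\sharp$.

In $B_\epsilon$ the last term is $-cu^p$, which satisfies (3.10) because $\frac12<u<\frac32$. In $\Omega$ we have $\frac12<u\le Tu<3$, and $t^p$ is smooth on $[\frac12,3]$. This term is therefore $C^1$ even for the supremum norm, and
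$$
|(Tu)^p-u^p|\le CKu,\qquad |(Tu)^{p-1}T\phi-u^{p-1}\phi|\le C\big(|K\phi|+|\phi|\,Ku\big).
$$
This proves (3.10). ∎

### Proof of Theorem (3.1)

*Existence.* Let $G$ be the right inverse of $DN(0)$ given by Lemma (3.3). Fix a small closed ball about $0$ in $Y_\beta$ such that, for $f$ in this ball, $Gf=(v,w)$ satisfies the smallness conditions of (3.7) and (3.8), and $\|I-DN(Gf)G\|\le\frac14$. By Proposition (3.8), for small $\epsilon$ we have on this ball
$$
\|I-DN_\epsilon(Gf)G\|\le\tfrac12,\qquad \|N_\epsilon(0)\|\le C\sqrt\epsilon. \tag{3.11}
$$
Thus $f\mapsto f-N_\epsilon(Gf)$ is a contraction of the ball into itself, and its fixed point has norm at most $2C\sqrt\epsilon$.

From now on $(v,w)=Gf$ denotes the resulting zero of $N_\epsilon$. Lemma (3.7) gives the complete CPSC metric $\bar g=U^{4/(n-2)}g_w^\epsilon$. Outside $B_{2a}$ it equals $(1+\zeta_kv)^{4/(n-2)}g_w$, as required. On $\Omega$ we have
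$$
U=1+\chi\,(\epsilon/r)^{n-2}+O(\sqrt\epsilon)
$$
uniformly, and local elliptic estimates give the smooth convergence away from the $o_i$.

*Surjectivity on $M$.* For small $\epsilon$, both operators
$$
DN_\epsilon(v,w):X_\beta\oplus W\to Y_\beta,\qquad D_vN_\epsilon(v,w):X_\rho\to Y_\rho \tag{3.12}
$$
are surjective. The first is so by (3.11). The second converges to $L$ in norm by (3.3) and (3.8), and $L$ has a bounded right inverse. Fix such an $\epsilon$. No uniformity is needed in the rest of the proof.

*Condition (H2) for $\bar g$.* By (S2), $U$ and $1/U$ have bounded derivatives of all orders, and $\bar g$ is comparable to $g$ on the ends. Take the family $\bar g_{w'}=U^{4/(n-2)}g^\epsilon_{w+w'}$, which has the required form with diffeomorphisms $\Psi_w^{-1}\circ\Psi_{w+w'}$. By (2.2) its nonlinear operator is
$$
\bar N(\psi,w')=N_{\bar g_{w'}}(1+\psi)=U^{-p}N_{g^\epsilon_{w+w'}}(U+U\psi). \tag{3.13}
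$$
Outside $B_{2a}$ this equals $U^{-p}N(\zeta_k(v+U\psi),w+w')$, and on the remaining compact part it is smooth in $(\psi,w')$. Hence $\bar N$ is $C^1$ near $0$.

Let $F\in H^k_\beta(M_\epsilon)$. Then $1_\Omega U^pF\in Y_\beta$, so we can solve
$$
DN_\epsilon(v,w)(\phi,w')=1_\Omega U^pF .
$$
In $B_\epsilon$ this says that $\phi$ is harmonic, so $\chi\Delta_eK\phi=0$ in $\Omega$. The function $\psi=T\phi/U$ lies in $W^{2,q}_{\mathrm{loc}}(M_\epsilon)$, and comparing the derivatives of (3.6) and (3.13) in $\Omega$ gives
$$
D\bar N(0)(\psi,w')=F .
$$
By elliptic regularity $\psi\in H^{k+2}_{\mathrm{loc}}$. Since $\psi=\zeta_k\phi/U$ outside $B_{2a}$, it belongs to $H^{k+2}_\beta(M_\epsilon)$. This proves (H2).

*Condition (H1) for $\bar g$.* Repeat the last paragraph with the second operator in (3.12) and $w'=0$. It shows that $\bar L=\Delta_{\bar g}+n$ maps $H^{k+2}_\rho(M_\epsilon)$ onto $H^k_\rho(M_\epsilon)$.

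Both parts of (S3) hold for $\bar L$: apply them on the ends, apply local elliptic theory on the compact part, and patch with a cutoff function. By the first part, $\bar L:H^{j+2}_\rho\to H^j_\rho$ is surjective for every $j\ge k$. By (2.5), test functions therefore satisfy $\|\phi\|_{-j,1/\rho}\le C\|\bar L\phi\|_{-j-2,1/\rho}$. Given a real $s$, choose $j\ge k$ with $-j-2\le s$. The second part of (S3) now gives
$$
\|\phi\|_{s+2,1/\rho}\le C\big(\|\bar L\phi\|_{s,1/\rho}+\|\phi\|_{-j,1/\rho}\big)\le C'\|\bar L\phi\|_{s,1/\rho}.
$$
This is (H1), and the theorem is proved. ∎

## IV. Dipole metrics

Formula (3.13) shows that $\bar g$ inherits (S1)–(S3), so the construction can be iterated. It can also be carried out at finitely many disjoint pairs of points at once. One lets $B_t$ be the union of all the balls and lets $\iota$ act on each pair, and §III is otherwise unchanged.

The construction also preserves conformal flatness. If $g$ is conformally flat near $o_i$, a Möbius transformation of a conformal chart arranges that $g=(1+O(r^2))e$. In such charts $g^\epsilon_w$ is conformal to $g_w$. Together with the nondegeneracy of the Delaunay metrics [MPU, §2], this recovers the dipole metrics of [MPU, §4].

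**(4.1) Corollary.** *Given any $m$ Delaunay metrics, there are a set $\Lambda\subset S^n$ of $2m$ points and a complete nondegenerate CPSC metric on $S^n\setminus\Lambda$, conformal to the round one, with $m$ of its ends asymptotic to the given metrics.*

*Proof.* Join the $m$ cylinders in a chain, using conformal charts. Each cylinder is conformally a twice punctured sphere, and the identifications are Möbius maps. Up to the diffeomorphism $\Psi_w$, the result is therefore conformally a sphere with $2m$ punctures. On one end of each cylinder $g_w=g$, and $v$ decays exponentially there. ∎
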